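\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\s}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ifib}{ifib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Excision for K-theory of connective ring spectra\\ is decided in low degrees}
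\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ be any cube of connective ring spectra. We show that the cube
$$K(\cA\wedge B)\to TC(\cA\wedge B)$$
is homotopy cartesian after $p$-completion for all commutative rings $B$ if and only if, in a single degree, the multirelative mod $p$ K-group of $\pi_0\cA\otimes B$ vanishes for all $B$. It follows that the surjectivity hypothesis in the excision theorem of Dundas and Kittang can be replaced by Milnor patching over polynomial rings, and that McCarthy's theorem holds for all nil ideals in algebras over an uncountable field. Milnor patching without polynomial variables is not enough, which disproves a conjecture of Dundas and Kittang.
\end{abstract}

\section{Introduction}\label{sec:intro}

In low degrees algebraic K-theory behaves like a cohomology theory. Suppose that
\begin{equation}\label{eq:square}
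\cA=\left\{\begin{CD}
A^0 @>>> A^1\\ @VVV @VV{f^1}V\\ A^2 @>>{f^2}> A^{12}
\end{CD}\right\}
\end{equation}
is a \emph{Milnor square}, that is, a cartesian square of rings with $f^1$ surjective. Then projective modules can be patched, and there is a Mayer--Vietoris sequence
$$K_1(A^{12})\to K_0(A^0)\to K_0(A^1)\oplus K_0(A^2)\to K_0(A^{12})\to K_{-1}(A^0)\to\cdots$$
running through all the negative K-groups \cite{Bass}.

In higher degrees the sequence breaks down. Corti\~nas \cite{Cor} showed that the defect is measured rationally by cyclic homology. Geisser and Hesselholt \cite{GH} showed that after profinite completion it is measured by topological cyclic homology, in the sense that the cyclotomic trace $K(\cA)\to TC(\cA)$ is a homotopy cartesian cube. Dundas and Kittang \cite[theorem 1.1]{DK} obtained the same conclusion for homotopy cartesian squares of connective ring spectra with $\pi_0f^1$ surjective. They also treated higher cubes, under surjectivity conditions which they point out are not optimal.

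The completion was removed in \cite{DK2} when both $\pi_0f^1$ and $\pi_0f^2$ are surjective, and in general by Land and Tamme \cite{LT}, who only need the surjection
$$\pi_0(A^1\wedge_{A^0}A^2)\to\pi_0A^{12}$$
to be injective. Their construction makes the kernel $I$ of this map an ideal in a ring. Together with nil-invariance \cite{McC,Dun} and the continuity of $TC/p$ \cite{CMM}, it gives the profinite statement whenever $I$ is locally nilpotent. In other directions, Clausen, Mathew and Morrow \cite{CMM} compare relative connective K-theory with $TC$ for commutative henselian pairs, and Levy \cite{Levy} and Levy and Sosnilo \cite{LS} extend trace methods to certain nonconnective ring spectra.

These results give sufficient conditions. In this paper we show that, once base change is allowed, the classical statement in low degrees is \emph{equivalent} to the statement about the trace. For a cube $\cR$ of rings, let $K_j(\cR)$ and $K_j(\cR;\Z/p)$ be the integral and mod $p$ homotopy groups of the iterated fiber of the cube $K(\cR)$ of nonconnective K-theory spectra.

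\begin{theo}\label{thm:main}
Let $\cA$ be an $n$-cube of connective $\s$-algebras, $n\geq0$, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}
\item[(i)] For every commutative ring $B$, the $(n+1)$-cube
$$K(\cA\wedge B)\to TC(\cA\wedge B)$$
is homotopy cartesian after $p$-completion.
\item[(ii)] There is an integer $j$ such that $K_j(\pi_0\cA\otimes B;\Z/p)=0$ for every commutative ring $B$.
\end{enumerate}
They imply that $K(\cA)\to TC(\cA)$ is homotopy cartesian after $p$-completion. If there is a $j$ such that $K_j(\pi_0\cA\otimes B)=0$ for every commutative ring $B$, then $K(\cA)\to TC(\cA)$ is homotopy cartesian after profinite completion.
\end{theo}

No map in the cube is assumed to be surjective on $\pi_0$, and the cube need not be homotopy cartesian. For the squares of \cite{DK}, condition (ii) is the classical excision theorem, since $\pi_0\cA\otimes B$ differs from a Milnor square by a square zero ideal \cite[proposition 3.1]{DK}.

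The proof takes the theorems of McCarthy, Dundas, and Geisser and Hesselholt as input, and combines them with the Farrell--Jones isomorphism for free abelian groups. These force the obstruction to excision to be either contractible or unbounded below as $B$ varies.

Already the case $n=1$ goes beyond locally nilpotent ideals. Recall that a nonunital ring $J$ is \emph{radical} if $1-z$ is invertible in $\Z\ltimes J$ for all $z\in J$.

\begin{cor}\label{cor:nil}
Let $A\to A'$ be a map of connective $\s$-algebras which is surjective on $\pi_0$, with kernel $J$. If $J[t_1,\dots,t_r]$ is radical for every $r\geq0$, then
$$\begin{CD}K(A)@>>>TC(A)\\@VVV@VVV\\K(A')@>>>TC(A')\end{CD}$$
is homotopy cartesian after profinite completion. This applies whenever $J$ is a nil algebra over an uncountable field.
\end{cor}

Dundas and Kittang \cite[remark 1.3]{DK} raise the question of whether their theorem holds for every square to which Milnor's patching theorem applies. More generally, they conjecture that the fiber of the trace sends fiber squares of exact categories to homotopy cartesian squares.

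Consider triples $(P^1,P^2,g)$, where $P^i$ is a finitely generated projective $A^i$-module and $g\colon P^1\wedge_{A^1}A^{12}\to P^2\wedge_{A^2}A^{12}$ is an equivalence. We say that the square \eqref{eq:square} \emph{patches} if every such triple is induced from a perfect $A^0$-module. This is implied by the conclusion of Milnor's theorem.

\begin{theo}\label{thm:patch}
Let $\cA$ be a homotopy cartesian square of connective $\s$-algebras. Assume either that
\begin{enumerate}
\item[(a)] $\cA[t_1,\dots,t_r]$ patches for every $r\geq0$, or that
\item[(b)] $\cA$ patches and $\pi_0\cA$ is a square of algebras of at most countable dimension over an uncountable field.
\end{enumerate}
Then $K(\cA)\to TC(\cA)$ is homotopy cartesian after profinite completion.
\end{theo}

Condition (a) holds whenever the ideal $I$ is locally nilpotent, and example \ref{ex:golod} shows that it is strictly weaker. By (b), the question has a positive answer for homotopy cartesian squares of finitely generated complex algebras, commutative or not. In general the answer is negative.

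\begin{ex}\label{ex:counter}
Let $k$ be a field of characteristic zero and $R=k[s]_{(s)}$. Then
$$\begin{CD}R@>>>R[x]\\@VVV@VVV\\R[y]@>>>R[x,y]/(xy-s)\end{CD}$$
is a homotopy cartesian square of regular noetherian domains. Its categories of finitely generated projective modules form a fiber square of exact categories. Nevertheless there is no prime $p$ for which the trace gives a homotopy cartesian cube after $p$-completion. This is proved in section \ref{sec:squares}.

Taking $k=\Q$ and $k=\mathbf C$, we see that neither cardinality assumption in (b) can be dropped. Since regular rings have no negative K-groups, the example also shows that it is not enough to test condition (ii) on polynomial rings over $\Z$.
\end{ex}

\begin{remark}
The completion is essential in theorem \ref{thm:main} and corollary \ref{cor:nil}. Let $J=\bigoplus_{m\geq1}t\F_p[t]/(t^m)$. The corollary applies to $\F_p\ltimes J\to\F_p$. The relative $K_1$ is $1+J$, a direct sum of finite $p$-groups of unbounded exponent. This group is not derived $p$-complete, whereas integral $TC$ of an $\F_p$-algebra is $p$-complete. The rational information is supplied by cyclic homology instead; see corollary \ref{cor:rational}.

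We do not claim that (ii) is necessary for the single cube $K(\cA)\to TC(\cA)$ to be homotopy cartesian after $p$-completion. Nor do we know whether a bounded number of variables suffices in theorem \ref{thm:patch}(a).
\end{remark}

\subsection{Plan}
Section \ref{sec:vanishing} contains the main step, a vanishing result for functors on commutative rings which does not mention K-theory. In section \ref{sec:cubes} we check its hypotheses for the fiber of the trace, and deduce theorem \ref{thm:main}, corollary \ref{cor:nil} and a rational analogue. Section \ref{sec:squares} treats patching and the examples.

\subsection{Conventions}\label{conv}
Limits and colimits of spaces and spectra are taken in the $\infty$-categorical sense. A spectrum is \emph{$c$-connective} if its homotopy groups vanish in degrees below $c$, and $\ifib$ denotes the iterated fiber of a cube. Rings are discrete and unital, and are identified with their Eilenberg--Mac~Lane spectra. ``Nonunital'' means not necessarily unital. The symbol $\otimes$ is the underived tensor product over $\Z$, and modules are right modules.

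K-theory is nonconnective, and we write
$$F_p=\fib(K\to TC)/p.$$
A cube $K(\cA)\to TC(\cA)$ is homotopy cartesian after $p$-completion exactly when $\ifib F_p(\cA)\simeq*$. We use the following four results.
\begin{enumerate}
\item[(N)] If a map of connective $\s$-algebras is surjective on $\pi_0$ with nilpotent kernel, then $F_p$ takes it to an equivalence \cite{McC,Dun}.
\item[(E)] $F_p$ takes Milnor squares to homotopy cartesian squares \cite{GH}; see also \cite[section 3]{LT}.
\item[(C)] On connective cyclotomic spectra, $TC/p$ takes $(-1)$-connective values and commutes with all colimits \cite[lemma 2.5 and theorem 2.7]{CMM}.
\item[(A)] For a ring $R$ and a finitely generated free abelian group $\Lambda$, the assembly map
$$\colim_{\Lambda/H}K(R[H])\to K(R[\Lambda])$$
is an equivalence, the colimit being over the category of orbits $\Lambda/H$ with $H$ trivial or infinite cyclic. This case of the Farrell--Jones conjecture is due to Quinn \cite{Quinn} for commutative $R$, and to Bartels, Farrell and L\"uck \cite{BFL} in general.
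\end{enumerate}

\section{Sufficient conditions for vanishing}\label{sec:vanishing}

A \emph{torus} is a space equivalent to $B\Lambda$ for a finitely generated free abelian group $\Lambda$. Maps of tori are unbased. Let $\cW$ be the full subcategory of the $\infty$-category of spaces spanned by the point and the circle. A functor $\Phi$ from tori to spectra is \emph{assembled from circles} if
$$\colim_{(W\to X)\in\cW_{/X}}\Phi(W)\to\Phi(X)$$
is an equivalence for every torus $X$. This property is preserved by colimits and finite limits of functors.

\begin{prop}\label{prop:vanishing}
Let $G$ be a functor from nonunital commutative rings to spectra. Assume that
\begin{enumerate}
\item[(1)] $G(N)\simeq*$ whenever $N^2=0$, and $G$ takes short exact sequences to fiber sequences;
\item[(2)] there is an integer $c$ such that $G(N)$ is $c$-connective for all $N$;
\item[(3)] there is a functor $\Phi$ assembled from circles such that $\Phi(B\Lambda)\simeq G(\Z[\Lambda])$, naturally in the finitely generated free abelian group $\Lambda$.
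\end{enumerate}
Then $G(\Z)\simeq*$.
\end{prop}

We keep these assumptions for the rest of the section. The first step is a dimension shift with path and loop rings. Its square zero argument is of the same kind as the one in \cite[lemma 3.2]{DK}.

\begin{lemma}\label{lem:realization}
Let $N$ be a simplicial nonunital commutative ring with $(\pi_0N)^2=0$. Then the realization $|G(N)|$ of $[q]\mapsto G(N_q)$ is contractible.
\end{lemma}

\begin{proof}
Let $N'$ be the kernel of $N\to\pi_0N$. By (1) we have $|G(N')|\simeq|G(N)|$.

Let $PN$ be the path ring. Thus $(PN)_q\subseteq N_{q+1}$ consists of the simplices whose initial vertex is zero, and the $i$th face and degeneracy are $d_{i+1}$ and $s_{i+1}$. The ring homomorphisms $s_0$ form an extra degeneracy for the augmentation $PN\to0$. Hence $|G(PN)|\simeq G(0)\simeq*$.

The map $d_0\colon PN\to N'$ is degreewise surjective. Indeed, if $x\in N'_q$ has initial vertex $v$, choose $e\in N_1$ with $d_1e=v$ and $d_0e=0$. Then $s_0x-s_1^qe$ lies in $(PN)_q$ and maps to $x$. Writing $\Omega N$ for the kernel of $d_0$, we get from (1) that
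\begin{equation}\label{eq:loop}
|G(N)|\simeq\Sigma|G(\Omega N)|.
\end{equation}

The ring $\pi_0\Omega N$ is again square zero. For if $x,y\in N_1$ have both faces zero, then $z=s_0x\cdot s_1y$ satisfies $d_0z=0$, $d_1z=xy$ and $d_2z=0$, so $z$ is a $1$-simplex of $\Omega N$ joining $xy$ and $0$. We may therefore iterate \eqref{eq:loop}. By (2), $|G(N)|$ is $(c+i)$-connective for all $i\geq0$.
\end{proof}

Next we transfer the problem to presheaves of spectra on $\cW$, with the pointwise smash product. For a presheaf $Y$, let
$$\langle Y\rangle=Y\wedge_{\cW}\Phi$$
be the coend. The functor $\langle-\rangle$ preserves colimits, and so commutes with smashing with a spectrum. The coend is a colimit of spectra of the form $Y(W)\wedge\Phi(W')$. Hence by (2) and (3),
\begin{equation}\label{eq:conn}
\langle Y\rangle\text{ is $(a+c)$-connective if $Y$ is pointwise $a$-connective.}
\end{equation}

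For a space $X$, let $h_X$ be the presheaf $W\mapsto\Sigma^\infty_+\Map(W,X)$. Then $h_{X\times X'}\simeq h_X\wedge h_{X'}$, and $\langle h_X\rangle$ is the colimit of $\Phi$ over $\cW_{/X}$. Thus $\langle h_X\rangle\simeq\Phi(X)$, naturally in the torus $X$. In particular, the constant presheaf $\s=h_*$ has $\langle\s\rangle\simeq G(\Z)$.

Let $D$ be the presheaf sending $W$ to the Spanier--Whitehead dual of $\Sigma^\infty_+W$. It is pointwise $(-1)$-connective. It appears when we linearize in the manner of Goodwillie's calculus.

\begin{lemma}\label{lem:D}
For every presheaf $Y$ we have $\langle D\wedge Y\rangle\simeq*$.
\end{lemma}

\begin{proof}
All presheaves are generated by the representable ones under colimits and desuspensions. So we may assume that $Y=h_{B\Gamma}$, with $\Gamma=0$ or $\Gamma=\Z$.

Fix $m\geq1$, and let $\Lambda=\tilde\Z[\Delta^m/\partial\Delta^m]$ be the reduced free simplicial abelian group on the $m$-sphere. Each $\Lambda_q$ is finitely generated and free, and $\Lambda_0=0$. The kernel of $\Z[\Lambda\times\Gamma]\to\Z[\Gamma]$ therefore vanishes in simplicial degree zero. By lemma \ref{lem:realization} and (1), the map $|G(\Z[\Lambda\times\Gamma])|\to G(\Z[\Gamma])$ is an equivalence. By (3) this says that
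\begin{equation}\label{eq:real}
\bigl\langle\,|h_{B\Lambda}|\wedge Y\bigr\rangle\to\langle Y\rangle
\end{equation}
is an equivalence, where $|h_{B\Lambda}|$ is the realization of $[q]\mapsto h_{B\Lambda_q}$.

For $W\in\cW$ we have a natural equivalence
$$\Map(W,B\Lambda_q)\simeq\Omega^\infty\bigl(\Sigma H\Lambda_q\wedge D(W)\bigr).$$
The spectra $\Sigma H\Lambda_q\wedge D(W)$ are connective, and $\Omega^\infty$ preserves realizations of connective spectra. Hence
$$|h_{B\Lambda}|\simeq\Sigma^\infty_+\Omega^\infty E_m,\qquad\text{where } E_m=\Sigma^{m+1}H\Z\wedge D.$$
The fiber of \eqref{eq:real} is thus $\langle\Sigma^\infty\Omega^\infty E_m\wedge Y\rangle$, which must be contractible.

Since $E_m$ is pointwise $m$-connective, Freudenthal's theorem shows that the fiber of the counit $\Sigma^\infty\Omega^\infty E_m\to E_m$ is pointwise $2m$-connective. By \eqref{eq:conn}, $\langle E_m\wedge Y\rangle$ is $(2m+c+1)$-connective. In other words, $H\Z\wedge\langle D\wedge Y\rangle$ is $(m+c)$-connective. As $m$ was arbitrary, $\langle D\wedge Y\rangle$ has no integral homology. It is bounded below by \eqref{eq:conn}, and hence contractible.
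\end{proof}

\begin{proof}[Proof of proposition \ref{prop:vanishing}]
The maps $W\to*$ give a map of presheaves $\s\to D$. Let $U$ be the suspension of its cofiber. Then $U(*)\simeq*$ and $U(S^1)\simeq\s$, and a self-map of the circle of degree $d$ induces multiplication by $d$ on $\pi_0U(S^1)$. Applying lemma \ref{lem:D} to the cofiber sequence $Y\to D\wedge Y\to\Sigma^{-1}U\wedge Y$ gives
\begin{equation}\label{eq:shift}
\langle U\wedge Y\rangle\simeq\Sigma^2\langle Y\rangle
\end{equation}
for every presheaf $Y$.

Let $k$ be $\Q$ or a finite prime field. For $i\in\Z$, define a presheaf of $k$-vector spaces on the homotopy category of $\cW$ as follows. Its value is $0$ on the point and $k$ on the circle. A self-map of the circle of degree $d$ acts by $d^i$ if $d\neq0$ in $k$, and by zero otherwise. This is a functor, because the rule is multiplicative in $d$ and kills the maps which factor through the point. Let $k(i)$ be the corresponding presheaf of Eilenberg--Mac~Lane spectra.

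A presheaf of spectra whose homotopy is concentrated in degree zero is determined by its $\pi_0$. Hence
$$U\wedge Hk\simeq k(1)\qquad\text{and}\qquad U\wedge k(i)\simeq k(i+1)\quad\text{for all }i\in\Z,$$
where $Hk$ is the constant presheaf. Now \eqref{eq:shift} gives
$$\Sigma^2Hk\wedge G(\Z)\simeq\langle k(1)\rangle\simeq\Sigma^{2i}\langle k(1-i)\rangle$$
for all $i\geq0$. By \eqref{eq:conn} the right hand side is $(2i+c)$-connective, so $Hk\wedge G(\Z)\simeq*$. This holds for every prime field $k$, so $G(\Z)$ has no integral homology. Being bounded below, it is contractible.
\end{proof}

\section{Cubes and negative K-groups}\label{sec:cubes}

Let $E$ be a functor from small $\Z$-linear categories to spectra which takes equivalences to equivalences. We view rings as categories with one object. For a ring $R$ and a groupoid $X$, let $R[X]$ be the category with the same objects as $X$ and with morphism groups $R\otimes\Z[X(x,x')]$. The functor $X\mapsto E(R[X])$ inverts equivalences of groupoids, and so defines a functor on $1$-truncated spaces, in particular on tori. We call $E$ \emph{admissible} if
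\begin{enumerate}
\item[($\alpha$)] $E$ vanishes on the zero ring, takes Milnor squares to homotopy cartesian squares, and takes surjections of rings with nilpotent kernel to equivalences;
\item[($\beta$)] for every ring $R$, the functor $X\mapsto E(R[X])$ is assembled from circles.
\end{enumerate}
For a nonunital ring $N$ we then put $E(N)=\fib(E(\Z\ltimes N)\to E(\Z))$. By ($\alpha$) this agrees with the old value on unital rings, vanishes on nilpotent rings, and takes short exact sequences to fiber sequences.

The argument for $TC/p$ in the next lemma is known. It is used in \cite{LMMT}, building on \cite[theorem 1.19]{LRRV}.

\begin{lemma}\label{lem:adm}
The functors $K$, $THH$ and $TC/p$ satisfy $(\beta)$, and $F_p$ is admissible.
\end{lemma}

\begin{proof}
Let $X=B\Lambda$ be a torus. By covering space theory, the full subcategory of $\cW_{/X}$ consisting of the $\pi_1$-injective maps is equivalent to the category of orbits $\Lambda/H$ with $H$ trivial or infinite cyclic. Its inclusion has a left adjoint, which sends $W\to X$ to the covering corresponding to the image of $\pi_1W$. The inclusion is therefore cofinal, and ($\beta$) for $K$ is a restatement of (A).

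There is a natural equivalence $THH(R[X])\simeq THH(R)\wedge\Map(S^1,X)_+$. Since the circle is an object of $\cW$, the colimit of $\Map(S^1,W)$ over $\cW_{/X}$ is $\Map(S^1,X)$. This proves ($\beta$) for $THH$. Colimits of cyclotomic spectra are computed on underlying spectra, so ($\beta$) for $TC/p$ follows from (C).

Hence $F_p$ satisfies ($\beta$). It satisfies ($\alpha$) by (N) and (E).
\end{proof}

\begin{prop}\label{prop:cubes}
Let $E$ be admissible and let $\cR$ be a cube of rings. Suppose there is an integer $c$ such that $\ifib E(\cR\otimes B)$ is $c$-connective for every commutative ring $B$. Then $\ifib E(\cR\otimes B)\simeq*$ for every commutative ring $B$.
\end{prop}

\begin{proof}
The hypothesis passes from $\cR$ to $\cR\otimes B$, so it is enough to show that $\ifib E(\cR)\simeq*$. We apply proposition \ref{prop:vanishing} to
$$G(N)=\ifib E(\cR\otimes N).$$

Clearly $G(N)\simeq*$ if $N^2=0$. Let $0\to N'\to N\to N''\to0$ be exact and let $R$ be a vertex of $\cR$. The image of $\iota\colon R\otimes N'\to R\otimes N$ is the kernel of the surjection $R\otimes N\to R\otimes N''$. The ring $R\otimes N$ acts on $R\otimes N'$, and $xy=\iota(x)y$ for $x,y\in R\otimes N'$. So the kernel of $\iota$ is square zero, and
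$$E(R\otimes N')\to E(R\otimes N)\to E(R\otimes N'')$$
is a fiber sequence. This proves (1).

By (1), $G(N)$ is a retract of $G(\Z\ltimes N)$, which gives (2). Finally, (3) holds with $\Phi(X)=\ifib E(\cR[X])$, by ($\beta$).
\end{proof}

By the fundamental theorem, in its form for spectra \cite{LSt}, $\Sigma K(R)$ is a natural retract of $K(R[t,t^{-1}])$. Hence $K_{j-1}(\cR\otimes B)$ is a summand of $K_j(\cR\otimes B[t,t^{-1}])$, and likewise with coefficients. So with integral, mod $p$ or rational coefficients,
\begin{equation}\label{eq:bass}
\text{vanishing in degree $j$ for all $B$ implies vanishing in degrees $\leq j$ for all $B$.}
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:main}]
Put $\cR=\pi_0\cA$. By (N) we have
$$F_p(\cA\wedge B)\simeq F_p(\cR\otimes B)\qquad\text{and}\qquad F_p(\cA)\simeq F_p(\cR).$$
So (i) says that $\ifib F_p(\cR\otimes B)\simeq*$ for all $B$, and the case $B=\Z$ is the assertion about $\cA$ itself. Consider the fiber sequence
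$$\ifib F_p(\cR\otimes B)\to\ifib K(\cR\otimes B)/p\to\ifib TC(\cR\otimes B)/p.$$
By (C), the last term is $(-n-1)$-connective. Thus (i) implies (ii), for any $j\leq-n-2$.

Conversely, assume (ii). By \eqref{eq:bass} the middle term is $(j+1)$-connective for all $B$. The first term is then bounded below, uniformly in $B$. It is contractible by lemma \ref{lem:adm} and proposition \ref{prop:cubes}.

If the integral groups $K_j(\cR\otimes B)$ vanish for all $B$, then so do the groups $K_{j-1}(\cR\otimes B)$, by \eqref{eq:bass}. So (ii) holds at every prime, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:nil}]
Quotients and filtered colimits of radical rings are radical. Hence for every commutative ring $B$ the ring $J\otimes B$ is radical, and so is the kernel $J_B$ of the surjection
$$\pi_0A\otimes B\to\pi_0A'\otimes B.$$
It follows that invertible matrices lift along this surjection, and that it is injective on $K_0$.

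The ring $J_B[t]=J_{B[t]}$ is also radical, and so are its matrix rings. If $a$ is a square matrix over $J_B$, then $1-at$ has a polynomial inverse, so $a$ is nilpotent. Therefore idempotent matrices lift as well. The surjection is thus onto on $K_1$ and bijective on $K_0$, so its relative $K_0$ vanishes. Now apply theorem \ref{thm:main} with $n=1$ and $j=0$.

The last statement follows from Amitsur's observation that if $J$ is a nil algebra over an uncountable field $k$, then so is $J[t]$. Indeed, for $f\in J[t]$ there is an $m$ such that $f(\lambda)^m=0$ for infinitely many $\lambda\in k$, and then $f^m=0$.
\end{proof}

The same reasoning extends Corti\~nas' theorem. Below, cyclic homology is taken over $\Q$, and $HC_i$ of a cube means $\pi_i$ of the iterated fiber.

\begin{cor}\label{cor:rational}
Let $\cR$ be a cube of rings. Suppose there is a $j$ such that $K_j(\cR\otimes B)\otimes\Q=0$ for every commutative ring $B$. Then there are natural isomorphisms
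$$K_i(\cR)\otimes\Q\cong HC_{i-1}(\cR\otimes\Q),\qquad i\in\Z.$$
\end{cor}

\begin{proof}
Write $HC$, $HN$ and $HP$ for the cyclic, negative cyclic and periodic cyclic homology of $-\otimes\Q$. Let $KH=|K(-\otimes\Z[\Delta^\bullet])|$ be homotopy K-theory, where $\Z[\Delta^\bullet]$ is the simplicial ring of polynomial functions on the simplices. Since $HP$ is invariant under polynomial extensions, the Goodwillie--Jones character fits in a square
$$\begin{CD}K_\Q@>>>HN\\@VVV@VVV\\KH_\Q@>>>HP.\end{CD}$$
Let $E$ be its iterated fiber. The functors $KH_\Q$, $HP$ and $\fib(K_\Q\to HN)$ satisfy ($\alpha$), by theorems of Weibel, Goodwillie, Cuntz--Quillen and Corti\~nas; see \cite[section 3]{LT}. Hence so does $E$. There is a fiber sequence
$$E\to\fib(K_\Q\to KH_\Q)\to\Sigma HC.$$
The functors $K_\Q$, $KH_\Q$ and $HC$ are obtained from $K$ and $THH$ by colimits, so they satisfy ($\beta$) by lemma \ref{lem:adm}. Thus $KH_\Q$ and $E$ are admissible.

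By \eqref{eq:bass}, $\ifib K_\Q(\cR\otimes B)$ is bounded below uniformly in $B$. The same follows for $KH_\Q$, and then for $E$, since $HC$ is connective. By proposition \ref{prop:cubes}, both $\ifib KH_\Q(\cR)$ and $\ifib E(\cR)$ are contractible, and the fiber sequence gives the result.
\end{proof}

\section{Homotopy cartesian squares and patching}\label{sec:squares}

Let $\cA$ be a homotopy cartesian square \eqref{eq:square} of connective $\s$-algebras. We recall the construction of Land and Tamme \cite[section 1]{LT}; for the bimodule structure see also \cite[theorem 1.1]{LT2}.

Let $\mathcal L$ be the stable $\infty$-category of triples $(M^1,M^2,g)$, where $M^i$ is a perfect $A^i$-module and $g\colon M^1\wedge_{A^1}A^{12}\to M^2\wedge_{A^2}A^{12}$ is any map. Base change embeds $\Perf(A^0)$ as a thick subcategory of $\mathcal L$. Let $q$ be the functor to the idempotent completion of the quotient. The objects
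$$Y_1=(\Sigma^{-1}A^1,0,0)\qquad\text{and}\qquad Y_2=(0,A^2,0)$$
have endomorphism rings $A^1$ and $A^2$, and the spectrum of maps $Y_1\to Y_2$ is $A^{12}$. The cofiber of the map $Y_1^m\to Y_2^m$ given by a matrix $g$ is the triple $((A^1)^m,(A^2)^m,g)$. In particular, $1\in\pi_0A^{12}$ identifies $qY_1$ with $qY_2$.

Let $C$ be the endomorphism ring of this object. Land and Tamme prove the following.
\begin{itemize}
\item The target of $q$ is $\Perf(C)$. The square $\cA$ factors through a square with $C$ in place of $A^{12}$, which is taken to a homotopy cartesian square by both $K$ and $TC$.
\item As an $(A^1,A^2)$-bimodule, $C\simeq A^1\wedge_{A^0}A^2$. In particular $C$ is connective, and $\pi_0C$ is additively generated by the products $ab$ with $a\in\pi_0A^1$ and $b\in\pi_0A^2$.
\item The module $q(M^1,M^2,g)\wedge_CA^{12}$ is the cofiber of $g$.
\end{itemize}
Applying $q$ to maps $Y_1\to Y_2$ gives an additive map $T\colon\pi_0A^{12}\to\pi_0C$ with
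\begin{equation}\label{eq:T}
T(1)=1,\qquad T(bua)=b\,T(u)\,a\qquad(a\in\pi_0A^1,\ b\in\pi_0A^2).
\end{equation}

Since $\pi_{-1}A^0=0$, the map $\pi_0A^1\oplus\pi_0A^2\to\pi_0A^{12}$ is onto. So $\pi_0C\to\pi_0A^{12}$ is onto, and its kernel is the ideal $I$ of the introduction. By (N) and (E),
\begin{equation}\label{eq:defect}
\ifib F_p(\cA)\simeq\Sigma^{-1}\fib\bigl(F_p(C)\to F_p(A^{12})\bigr)\simeq\Sigma^{-1}F_p(I).
\end{equation}

The next lemma is a variant of the criterion in \cite[section 1]{LT} for the square of module categories to be cartesian.

\begin{lemma}\label{lem:radical}
The square $\cA$ patches if and only if $I$ is radical.
\end{lemma}

\begin{proof}
Suppose $I$ is radical, and let $M=(P^1,P^2,g)$ with $g$ an equivalence. Then $qM$ is a perfect $C$-module with $qM\wedge_CA^{12}\simeq*$. If $qM$ were nontrivial, its lowest nonzero homotopy group would be a finitely generated $\pi_0C$-module $V$ with $V=VI$, contradicting Nakayama's lemma. So $qM\simeq*$, and $M$ comes from $\Perf(A^0)$.

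Conversely, suppose $\cA$ patches and let $z\in I$. Write $1-z=ab$, where $a$ is a row over $\pi_0A^1$ and $b$ is a column over $\pi_0A^2$. Consider the block matrix
$$g=\begin{pmatrix}1&b\\a&0\end{pmatrix}.$$
Over either $\pi_0A^{12}$ or $\pi_0C$, it is invertible exactly when $ab$ is. It is therefore invertible over $\pi_0A^{12}$, and by assumption the triple it defines is killed by $q$. This means that $T(g)$ is invertible. By \eqref{eq:T}, $T(g)$ is the same block matrix read over $\pi_0C$. Hence $1-z$ is invertible.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:patch}]
By \eqref{eq:defect} it is enough to show that corollary \ref{cor:nil} applies to $C\to A^{12}$.

Assume (a), and let $C_r$ be the ring spectrum associated with the square $\cA[t_1,\dots,t_r]=\cA\wedge\mathbf N^r_+$. The $t_i$ are central in $\pi_0C_r$, since this ring is generated by the images of $\pi_0A^1[t_1,\dots,t_r]$ and $\pi_0A^2[t_1,\dots,t_r]$. So naturality gives a ring map $(\pi_0C)[t_1,\dots,t_r]\to\pi_0C_r$, which is bijective by the formula for the underlying bimodule. The ideal associated with $\cA[t_1,\dots,t_r]$ is thus $I[t_1,\dots,t_r]$, and it is radical by lemma \ref{lem:radical}.

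Assume (b). The field is central in $\pi_0C$ for the same reason, and $\pi_0C$ has at most countable dimension. The Jacobson radical of such an algebra over an uncountable field is nil \cite{Ami}. By lemma \ref{lem:radical} it contains $I$, so the last statement of corollary \ref{cor:nil} applies.
\end{proof}

Both of our examples come from a square considered in \cite[section 4]{LT}. Let $R$ be a ring with a central element $s$, and put
$$A^0=R,\qquad A^1=R[x],\qquad A^2=R[y],\qquad A^{12}=R[x,y]/(xy-s).$$
The elements $1$, $x^i$ and $y^i$ for $i\geq1$ form an $R$-basis of $A^{12}$, so the square is homotopy cartesian. The ring $C$ is discrete, with $R$-basis $x^iy^j$ for $i,j\geq0$. In it $x$ and $y$ commute with $R$, and $yx=T(yx)=s$ by \eqref{eq:T}.

The element $e=s-xy$ satisfies $ye=ex=0$ and $e^2=se$. The elements
$$e_{ij}=x^iey^j=sx^iy^j-x^{i+1}y^{j+1},\qquad i,j\geq0,$$
together with the powers of $x$ and of $y$, form another basis of $C$. So the $e_{ij}$ form a basis of $I$, and they multiply by the rule
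\begin{equation}\label{eq:units}
e_{ij}e_{lm}=\delta_{jl}\,s^{j+1}e_{im}.
\end{equation}

\begin{proof}[Proof of the claims in example \ref{ex:counter}]
Here $R=k[s]_{(s)}$. The ring $A^{12}$ is a localization of $k[x,y]$, so all four rings are regular noetherian domains.

By \eqref{eq:units}, sending $e_{ij}$ to $s^{i+1}$ times the $(i,j)$th matrix unit identifies $I$ with the ring of finite matrices whose $i$th row has entries in $s^{i+1}R$. Let $I_m$ be the span of the $e_{ij}$ with $i,j<m$. It is a right ideal of $M_m(R)$, and
\begin{equation}\label{eq:sandwich}
M_m(s^mR)\subseteq I_m\subseteq M_m(sR).
\end{equation}
Since $M_m(sR)$ is the Jacobson radical of $M_m(R)$, each $I_m$ is radical, and so is their union $I$.

By lemma \ref{lem:radical}, every triple $(P^1,P^2,g)$ with $g$ invertible comes from a perfect $R$-module $M$. Setting $x=0$ in $P^1$ shows that $M$ is finitely generated and projective. Base change is fully faithful, and a sequence of $R$-modules is exact if it becomes exact over $R[x]$. So the exact categories of finitely generated projective modules form a fiber square.

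In \eqref{eq:sandwich} the first ring is an ideal in the other two, with nilpotent quotients. Hence $F_p(I_m)\simeq F_p(M_m(sR))$. By Morita invariance and excision, the inclusion $sR=I_1\subseteq I_m$ then induces an equivalence on $F_p$. Since $F_p$ commutes with filtered colimits by (C), we get $F_p(I)\simeq F_p(sR)$. Now $TC/p$ vanishes on $\Q$-algebras, so
$$F_p(I)\simeq\fib\bigl(K(R)\to K(k)\bigr)/p.$$
The map $R\to k$ is split, and its relative $K_1$ is the multiplicative group $1+sR$. So $\pi_1F_p(I)$ contains $(1+sR)/(1+sR)^p$. This group is nonzero, because $1+s$ is not a $p$th power in $k(s)$. By \eqref{eq:defect}, $F_p(\cA)$ is not homotopy cartesian.
\end{proof}

\begin{remark}
Grebennikov \cite{Gre} shows that finitely generated projective modules patch over the square formed by $k[x,y]$ and its localizations at $x$, $y$ and $xy$. That square is not homotopy cartesian, and its category of patching data has exact sequences which do not split. Example \ref{ex:counter} has neither feature.
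\end{remark}

\begin{ex}\label{ex:golod}
Finally we give a square which satisfies theorem \ref{thm:patch}(a), but for which $I$ is not locally nilpotent. Let $k$ be an uncountable field. Let $J$ be one of Golod's finitely generated nil $k$-algebras which are not nilpotent \cite{Golod}, and put $R=k\ltimes J$. Take $s=1$ above, so that $y=x^{-1}$ in $A^{12}$, and pass to the homotopy cartesian subsquare
$$\begin{CD}R@>>>R\oplus xJ[x]\\@VVV@VVV\\R[x^{-1}]@>>>R[x^{-1}]\oplus xJ[x].\end{CD}$$
By naturality, its ring $C$ is the subring $R[y]\oplus\bigoplus_{i\geq1,\,j\geq0}Jx^iy^j$ of the ring computed above. Its ideal is $I=\bigoplus_{i,j\geq0}Je_{ij}$, which by \eqref{eq:units} is the ring of finite matrices over $J$. This ring is not locally nilpotent. On the other hand, every $J[t_1,\dots,t_r]$ is nil, so every $I[t_1,\dots,t_r]$ is radical. By lemma \ref{lem:radical}, the square patches after adjoining any number of variables.
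\end{ex}

\end{document}
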